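\documentclass[12pt]{article}

\usepackage{mathptmx}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{pg}[thm]{}
\newtheorem{ex}[thm]{Example}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\fm{{\mathfrak m}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title{\bf Affine planes with associative addition\\[0.8cm]
\large\bf The Reidemeister condition does not imply\\ the little theorem of Desargues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
 In this paper, we construct affine planes in which every three parallel classes satisfy the Reidemeister condition, but which are not translation planes. Thus the associativity of all additive loops of an affine plane does not imply the little theorem of Desargues, in contrast to Gleason's theorem for planes of prime power order. Our planes have no translation except for the identity, and all of their additive groups contain a prescribed group.

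 More generally, we prove that every net extends to an affine plane in such a way that all new $3$-webs are webs of groups, while the old $3$-webs keep those of their closure conditions that are valid for abelian groups. As a consequence, the hexagon, Moufang, Reidemeister and Thomsen conditions define four different classes of affine planes.
\end{abstract}

\begin{footnotesize}\tableofcontents\end{footnotesize}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Around 1930, the algebraic laws of a loop were translated into the closing of figures in a $3$-web: associativity corresponds to Reidemeister's figure (\cite{Reidemeister29}), the laws of an abelian group to Thomsen's figure (\cite{Thomsen30}), and the Moufang identities to the three figures of Bol (\cite{Bol37}). Any three parallel classes of an affine plane form a $3$-web, and the coordinate loops of these webs are the additive loops of Hall's ternary rings (\cite{Hall43}). If the plane satisfies the little theorem of Desargues, which means that it is a translation plane, then all of these loops are groups. In other words, the plane satisfies the \emph{(little) Reidemeister condition}. The systematic comparison of such configuration theorems goes back to Klingenberg (\cite{Klingenberg52}) and Pickert (\cite{Pickert55}), and it leads to the question of the converse.

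\begin{quote}
 \emph{Is an affine plane whose additive loops are all groups a translation plane?}
\end{quote}

The known results point towards a positive answer. Gleason's work \cite{Gleason56} gives it for planes of prime power order. A detailed proof can be found in Banakh's monograph \cite{Banakh25}, where the planes in question are called associative-plus. The finite case was pursued by L\"uneburg (\cite{Lueneburg61}) and by Kegel and L\"uneburg (\cite{KegelLueneburg63}); in particular, a finite projective plane is Desarguesian if it satisfies the Reidemeister condition for every choice of the line at infinity. On the side of examples, Pickert's non-commutative Cartesian groups (\cite{Pickert52}) yield the Reidemeister condition for the webs that contain one fixed parallel class, but give no control over the other webs. Hall's free extensions (\cite{Hall43}) embed every net into a plane, but do not preserve closure conditions. To our knowledge, the question has remained open for infinite planes.

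In this text, we answer it in the negative.

\subsubsection*{Summary of the results}

The additive groups of a translation plane are abelian. The following theorem (Corollary \ref{cor:main}) shows that the Reidemeister condition does not restrict their subgroups at all.

\begin{thmA}
 For every group $G$, there is an affine plane with $\max(|G|,\aleph_0)$ points such that every additive loop is a group that contains a copy of $G$, the identity is the only translation, and the little scissors theorem fails.
\end{thmA}

We derive this from an embedding theorem for nets (Theorem \ref{thm:embedding}). A net is a structure like an affine plane in which two points do not have to be joined by a line. The embedding theorem also reduces the question which figures are forced to close in a Reidemeister plane to the corresponding question for nets (Corollary \ref{cor:conservative}).

\begin{thmB}
 Let $\cC$ be a set of closure conditions for $3$-webs that hold in the web of every group. Then every net whose webs satisfy $\cC$ extends to an affine plane whose webs satisfy $\cC$.
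\end{thmB}

The difficulty in completing a net is that a new parallel class forms a web with every pair of old classes, and all of these webs have to be controlled at once. We use the classical observation that the orbits of a group $\Gamma$ of automorphisms form a new parallel class if $\Gamma$ is sharply transitive on each old class (cf.\ \cite{Baer39}). In this case, each new web is the web of $\Gamma$. A given net need not have any automorphisms, and our main step is to create them. We enlarge the net to a restricted power of itself whose factors are indexed by the vertices of a tree. This does not affect any closure condition, and it makes room for an automorphism that moves a given point to another given point, while no non-trivial element of the resulting group fixes a line. Once the new parallel class is defined, the group is discarded. This is why the final plane can be without translations.

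The passage from a free action to a free and transitive action has a counterpart for $\Lambda$-trees, due to Chiswell and M\"uller (\cite{ChiswellMueller10}), and for median sets, due to Basarab (\cite{Basarab10}). The restricted power is modelled on the familiar way to let a free product act on a sum of Hilbert spaces over its Bass--Serre tree (cf.\ \cite{CDGY03}). We do not use the results of these papers.

\subsubsection*{Remaining questions}

Our groups $\Gamma$ are built from free products, and the method does not allow us to keep them commutative. Therefore we do not decide whether the Thomsen condition, or the little theorem of Pappus, implies the little theorem of Desargues in an arbitrary affine plane. Further, our results concern one fixed line at infinity. They make no claim about projective planes that satisfy the Reidemeister condition with respect to every line.

\subsubsection*{Content overview}

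Section \ref{section:nets} fixes the terminology for nets, webs and closure conditions, and contains two examples for later use. In Section \ref{section:actions}, we construct the restricted power over a tree and show that every free action on a net extends to a regular action. In Section \ref{section:planes}, we state the embedding theorem, derive Theorems A and B from it, and give its proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nets}
\label{section:nets}

\subsection{Definition}

\begin{df}
 Let $D$ be a set with at least three elements. A \emph{net with directions $D$} is a non-empty set $N$ of \emph{points} together with an equivalence relation $\sim_d$ for each $d\in D$ such that the following holds: for all $x,y\in N$ and all distinct $d,e\in D$, there is precisely one $z\in N$ with $x\sim_d z\sim_e y$. We denote this point by $x\ast_{de}y$.
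\end{df}

The equivalence classes of $\sim_d$ are the \emph{$d$-lines}, and $\ell_d(x)$ is the $d$-line through $x$. Two points are \emph{collinear} if they lie on a common line. By uniqueness, we have $x\ast_{de}x=x$, and two distinct points lie on a common $d$-line for at most one direction $d$.

A net is \emph{non-trivial} if it has more than one point. In this case, every line has at least two points. Indeed, if $\ell_d(x)=\{x\}$, then every line of another direction passes through $x$. Thus $N$ is a single $e$-line for each $e\neq d$, and since there are at least two such directions, $N$ has only one point. Choosing a second point on each line through a fixed point shows that $|D|\leq|N|$ for a non-trivial net.

An \emph{affine plane} is the same as a non-trivial net in which any two points are collinear. Its parallel classes are the sets of $d$-lines. A \emph{translation with direction $d$} is a bijection of the plane that maps every line onto a parallel line and every $d$-line onto itself. An affine plane satisfies the little theorem of Desargues if and only if it is a \emph{translation plane}, i.e.\ if its translations are transitive on points (see \cite{Pickert55}).

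\subsection{Subnets, products and unions}

A \emph{morphism} between two nets with directions $D$ is a map that preserves each relation $\sim_d$. It commutes with all operations $\ast_{de}$. Note that an automorphism of a net fixes every direction by this definition. A \emph{subnet} is a non-empty subset that is closed under all operations $\ast_{de}$. It is a net with respect to the restricted relations, and we identify each of its lines with the line of the larger net that contains it.

The \emph{product} of a family of nets with directions $D$ is the Cartesian product of the point sets, where $\sim_d$ is defined componentwise. It is a net, and its operations are computed componentwise. For every $y\in M$, the map $x\mapsto(x,y)$ identifies $N$ with a subnet of $N\times M$.

If $D'\subset D$ has at least three elements, then $N|_{D'}$ denotes the net that results from forgetting the other directions. A net $N'$ is an \emph{extension} of a net $N$ with directions $D$ if the directions of $N'$ include $D$ and $N$ is a subnet of $N'|_D$. The union of a chain of extensions is a net, whose directions are those that occur in some member of the chain. This is because both the existence and the uniqueness of $x\ast_{de}y$ can be checked inside a single member. The union is an extension of every member.

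\subsection{Webs and loops}

A \emph{web} is a net with three directions, which we take in a fixed order and call $1$, $2$ and $3$. The \emph{webs of a net $N$} are the nets $N|_{\{d,e,f\}}$ for ordered triples $(d,e,f)$ of distinct directions. The \emph{web $W(Q)$ of a loop $Q$} has the point set $Q\times Q$, and its three kinds of lines are the fibres of the maps that send $(x,y)$ to $x$, to $y$ and to $xy$.

Conversely, let $W$ be a web and $o\in W$. For two $3$-lines $a$ and $b$, let $x$ be the point of $a$ on $\ell_2(o)$ and $y$ the point of $b$ on $\ell_1(o)$, and put
\[
 a+b \ = \ \ell_3(x\ast_{12}y).
\]
This turns the set of $3$-lines into a loop, the \emph{coordinate loop of $W$ at $o$}. A subnet that contains $o$ gives rise to a subloop. The \emph{additive loops} of an affine plane are the coordinate loops of its webs.

\subsection{Closure conditions}

\begin{df}
 A \emph{closure condition} for nets with directions $D$ is a statement in finitely many point variables $x_1,\dotsc,x_n$ of the following form: whenever certain relations $x_i\sim_d x_j$ hold, then one further relation of this kind holds.
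\end{df}

The next fact is immediate from the definitions.

\begin{lemma}\label{lemma:permanence}
 The validity of a closure condition passes to subnets, to products and to unions of chains of subnets. \qed
\end{lemma}

The \emph{Reidemeister condition} is the following closure condition for webs. If
\[
 x_1\sim_1x_2\sim_2x_3\sim_1x_4\sim_2x_1 \qquad\text{and}\qquad y_1\sim_1y_2\sim_2y_3\sim_1y_4\sim_2y_1,
\]
and if $x_i\sim_3y_i$ for $i=1,2,3$, then $x_4\sim_3y_4$. The Thomsen condition, the three Bol conditions and the hexagon condition are closure conditions as well. We call the conjunction of the three Bol conditions the \emph{Moufang condition}. All we need to know about them is contained in the following classical facts (\cite{Reidemeister29}, \cite{Thomsen30}, \cite{Bol37}; see \cite{Pickert55} or \cite{Aczel65} for expositions).

\begin{thm}\label{thm:classical}\
 \begin{enumerate}
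  \item\label{classical1} A web satisfies the Reidemeister condition if and only if it is isomorphic to the web of a group $\Gamma$. In this case, its coordinate loops are isomorphic to $\Gamma$ for every base point and every order of the directions.
  \item\label{classical2} A web satisfies the Thomsen condition (resp.\ the Moufang condition) if and only if it is isomorphic to the web of an abelian group (resp.\ a Moufang loop), and then all of its coordinate loops are of this kind.
  \item\label{classical3} The web of a Bol loop, and in particular of a Moufang loop, satisfies the hexagon condition.
 \end{enumerate}
 The Thomsen, Reidemeister, Moufang and hexagon conditions do not depend on the order of the directions. \qed
\end{thm}

We say that an affine plane satisfies one of these conditions if all of its webs do so. Thus a plane satisfies the Reidemeister condition if and only if all of its additive loops are groups. Parts \eqref{classical2} and \eqref{classical3} are only used in Corollary \ref{cor:hierarchy}.

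\subsection{Two examples}

The first example provides, for any set of directions, a net on which a given group acts without fixing a line.

\begin{lemma}\label{lemma:group_ring_net}
 Let $G$ be a group and $D$ a set with at least three elements. There is a net $M$ with directions $D$ and at most $\max(|G|,|D|,\aleph_0)$ points such that every web of $M$ is the web of an abelian group, and such that $G$ acts on $M$ by automorphisms with no $g\neq1$ mapping a line to itself.
\end{lemma}

\begin{proof}
 Let $R$ be the ring obtained from the polynomial ring $\Z[s_d]_{d\in D}$ by inverting all differences $s_d-s_e$ with $d\neq e$. Let $\varepsilon:R[G]\to R$ be the augmentation of the group ring. We put
 \[
  M \ = \ \{\ (x,y)\in R[G]\times R[G] \ | \ \varepsilon(x)=1\text{ and }\varepsilon(y)=0 \ \}
 \]
 and define the $d$-lines as the fibres of the map $\pi_d:M\to\varepsilon^{-1}(1)$ with $\pi_d(x,y)=x+s_dy$. Since $s_d-s_e$ is a unit, the map $(\pi_d,\pi_e)$ is a bijection onto $\varepsilon^{-1}(1)\times\varepsilon^{-1}(1)$. Thus $M$ is a net. The identity
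 \[
  (s_e-s_f)(\pi_d-1) \ + \ (s_f-s_d)(\pi_e-1) \ = \ (s_e-s_d)(\pi_f-1)
 \]
 shows that each web of $M$ is isomorphic to the web of the additive group $\ker\varepsilon$.

 The group $G$ acts on $M$ by left multiplication, and the maps $\pi_d$ are equivariant. If $g\neq1$ maps a line to itself, then $gz=z$ for some $z\in R[G]$ with $\varepsilon(z)=1$. The coefficients of $z$ are constant on the cosets $\gen gh$. Therefore $g$ has a finite order $n>1$, and $n$ divides $\varepsilon(z)=1$ in $R$. This is impossible since $R$ has a homomorphism to the rational function field $\F_l(s_d)_{d\in D}$ for a prime divisor $l$ of $n$.
\end{proof}

The second example concerns the \emph{little scissors theorem}, which is another well-known consequence of the little theorem of Desargues. It considers two quadrangles $x_1x_2x_3x_4$ and $y_1y_2y_3y_4$ whose odd vertices lie on a line and whose even vertices lie on a second, parallel line. It asserts that if three pairs of corresponding sides are parallel, then so is the fourth pair.

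\begin{ex}\label{ex:scissors}
 Let $\fm=3\Z/27\Z$ and $E=\fm\times\fm$. We define four directions on $E$ by the fibres of the functions
 \[
  x, \qquad y, \qquad s=x+y \qquad\text{and}\qquad r=\frac{1+y}{1+x}.
 \]
 The first three take values in $\fm$, and $r$ takes values in the multiplicative group $1+\fm$. We have
 \[
  1+y \ = \ r\,(1+x) \qquad\text{and}\qquad 1+\frac s2 \ = \ \frac{1+r}{2}\,(1+x) \ = \ \frac{1+r^{-1}}{2}\,(1+y),
 \]
 and the maps $r\mapsto(1+r^{\pm1})/2$ are permutations of $1+\fm$. Hence any two of the four functions form a coordinate system, and $E$ is a net whose webs are webs of the abelian groups $\fm$ and $1+\fm$.

 Consider the quadrangles
 \[
  (0,0),\ (3,3),\ (0,3),\ (3,0) \qquad\text{and}\qquad (0,12),\ (3,24),\ (0,24),\ (3,21),
 \]
 which are inscribed in the lines $x=0$ and $x=3$. In both of them, $r$ is constant on the first side, $y$ on the second side and $s$ on the third side. The function $y$ is constant on the fourth side of the first quadrangle, but not on that of the second. Thus the little scissors theorem fails in every affine plane that extends $E$.
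\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Group actions}
\label{section:actions}

In this section, we fix a set $D$ of directions. Groups act from the left and by automorphisms.

\subsection{Free and regular actions}

\begin{df}
 An action of a group $G$ on a net $N$ is \emph{free} if $G$ acts freely on the set of $d$-lines for every $d\in D$, i.e.\ if $gx\sim_dx$ implies $g=1$. It is \emph{regular} if $G$ acts freely and transitively on the set of $d$-lines for every $d\in D$. Two points $p$ and $q$ are \emph{independent} if $gp$ and $q$ are not collinear for any $g\in G$.
\end{df}

\begin{lemma}\label{lemma:orbits}
 Let $\Gamma$ act regularly on $N$. Write $x\sim_\nu y$ if $y\in\Gamma x$, where $\nu\notin D$ is a new symbol. Then $N$ becomes a net with directions $D\cup\{\nu\}$, and every web that involves $\nu$ is isomorphic to $W(\Gamma)$.
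\end{lemma}

\begin{proof}
 An orbit meets every $d$-line by transitivity, and it meets it only once by freeness. This proves the first claim. Let $d,e\in D$ be distinct and $o\in N$. By regularity, the map
 \[
  \Gamma\times\Gamma \ \longrightarrow \ N, \qquad (g,h) \ \longmapsto \ g^{-1}o\ast_{de}ho
 \]
 is a bijection. In these coordinates, the $d$-lines are the fibres of $g$ and the $e$-lines are the fibres of $h$. An element $\gamma\in\Gamma$ sends $(g,h)$ to $(g\gamma^{-1},\gamma h)$, so the orbits are the fibres of $gh$. Thus the web with directions $(d,e,\nu)$ is $W(\Gamma)$. The order of the directions is immaterial by Theorem \ref{thm:classical} \eqref{classical1}.
\end{proof}

\subsection{Restricted powers over a tree}

The following proposition is the central step of the paper.

\begin{prop}\label{prop:tree}
 Let $G$ act freely on $N$, and let $p,q\in N$ be independent. Let $G'=G\ast\gen t$ be the free product of $G$ with an infinite cyclic group. Then $N$ is a subnet of a net $N'$ with the following properties.
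 \begin{enumerate}
  \item\label{tree1} The net $N'$ is isomorphic to a subnet of a power of $N$, and it has at most $\max(|N|,|G|,\aleph_0)$ points.
  \item\label{tree2} The action of $G$ on $N$ extends to a free action of $G'$ on $N'$ with $tp=q$.
  \item\label{tree3} There is a morphism $\rho:N'\to N$ with $\rho(x)=p$ and $\rho(tx)=x$ for all $x\in N$.
 \end{enumerate}
\end{prop}

We carry out the construction in the next two paragraphs and verify the freeness of the action afterwards.

\begin{pg}\label{pg:gates}
 Let $T$ be the graph whose vertices are the cosets $gG$ in $G'$ and which has, for every $g\in G'$, an edge from $gG$ to $gtG$. This is the Bass--Serre tree of $G'$, considered as an HNN extension of $G$ over the trivial group. We use two standard facts (see \cite[Chapter I, \S5 and \S6]{Serre80}): $T$ is a tree on which $G'$ acts without inversions, and an element that fixes no vertex acts as a non-trivial shift on a doubly infinite path, its \emph{axis}. We write $v_0$ for the vertex $G$.

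 We attach a copy of $N$ to every vertex. For $g\in G'$ and $x\in N$, let $[g,x]$ be the class of $(g,x)$ under the identifications $(g\gamma,x)=(g,\gamma x)$ for $\gamma\in G$. For a vertex $v=gG$, the set $N_v=\{[g,x]\,|\,x\in N\}$ is a net by means of the bijection $x\mapsto[g,x]$. This structure does not depend on the choice of $g$ because $G$ acts by automorphisms. An element $h\in G'$ defines isomorphisms $N_v\to N_{hv}$ by $h[g,x]=[hg,x]$.

 For adjacent vertices $v$ and $w$, we define the \emph{gate} $\omega(v,w)\in N_v$ by
 \[
  \omega(gG,gtG) \ = \ [g,q] \qquad\text{and}\qquad \omega(gtG,gG) \ = \ [gt,p].
 \]
 This is well-defined since adjacent vertices of a tree are joined by only one edge. We have $\omega(hv,hw)=h\,\omega(v,w)$ for all $h\in G'$. Further, the gates satisfy the following property.
 \begin{equation}\label{eq:gates}
  \text{If $w\neq w'$ are neighbours of $v$, then $\omega(v,w)$ and $\omega(v,w')$ are not collinear.}
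 \end{equation}
 By equivariance, it is enough to check this for $v=v_0$. The neighbours of $v_0$ are the vertices $\gamma tG$ and $\gamma t^{-1}G$ with $\gamma\in G$, and the corresponding gates are $[1,\gamma q]$ and $[1,\gamma p]$. Two different translates of the same point are not collinear because the action is free. A translate of $p$ is not collinear with a translate of $q$ because $p$ and $q$ are independent.
\end{pg}

\begin{pg}\label{pg:restricted_power}
 The group $G'$ acts on the product net $\prod_vN_v$ by $(h\sigma)(v)=h\,\sigma(h^{-1}v)$. For a vertex $u$ and a point $\xi\in N_u$, we define a point $\sigma_\xi$ of the product by
 \[
  \sigma_\xi(u) \ = \ \xi \qquad\text{and}\qquad \sigma_\xi(v) \ = \ \omega(v,w) \quad\text{for }v\neq u,
 \]
 where $w$ is the neighbour of $v$ on the path from $v$ to $u$. Then $h\sigma_\xi=\sigma_{h\xi}$. If $\xi\in N_u$ and $\xi'\in N_{u'}$, then $\sigma_\xi$ and $\sigma_{\xi'}$ agree at every vertex outside the path from $u$ to $u'$.

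 Let $N'$ be the set of all $\sigma\in\prod_vN_v$ that agree with one, and hence with each, of the points $\sigma_\xi$ at all but finitely many vertices. This set is invariant under $G'$, and it is a subnet since $x\ast_{de}x=x$. It satisfies part \eqref{tree1} of the proposition.

 The points $\sigma_{[1,x]}$ with $x\in N$ agree with each other outside $v_0$. Therefore the map $x\mapsto\sigma_{[1,x]}$ identifies $N$ with a subnet of $N'$, and it is $G$-equivariant. The two points $\sigma_{[1,q]}$ and $t\sigma_{[1,p]}=\sigma_{[t,p]}$ agree outside $\{v_0,tv_0\}$. Both take the value $[1,q]$ at $v_0$ and the value $[t,p]$ at $tv_0$. This shows that $tp=q$ in $N'$.

 Finally, we define the morphism $\rho:N'\to N$ by $\sigma(tv_0)=[t,\rho(\sigma)]$. Since $\sigma_{[1,x]}(tv_0)=[t,p]$ and $\sigma_{[t,x]}(tv_0)=[t,x]$, it satisfies part \eqref{tree3}.
\end{pg}

\begin{lemma}
 The action of $G'$ on $N'$ is free.
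\end{lemma}

\begin{proof}
 Assume that $h\sigma\sim_d\sigma$ for some $h\neq1$, $\sigma\in N'$ and $d\in D$. Then $h^n\sigma\sim_d\sigma$ for all $n\in\Z$, and evaluating at $h^nv$ yields
 \begin{equation}\label{eq:fixed_line}
  \sigma(v) \ \sim_d \ h^{-n}\sigma(h^nv) \qquad\text{for all vertices $v$ and all $n\in\Z$.}
 \end{equation}
 Suppose first that $h$ fixes a vertex $v=gG$. Then $h=g\gamma g^{-1}$ with $1\neq\gamma\in G$. If $\sigma(v)=[g,x]$, then \eqref{eq:fixed_line} with $n=-1$ says that $x\sim_d\gamma x$. This contradicts the freeness of the action of $G$.

 Thus $h$ has an axis. Let $v$ be a vertex of the axis, and let $v^+$ and $v^-$ be its two neighbours on the axis, where $v^+$ lies on the side of $hv$. For large $n$, the path from $h^nv$ to $v_0$ begins with the edge to $h^nv^-$, and $\sigma$ agrees with $\sigma_{[1,p]}$ at $h^nv$. Hence
 \[
  \sigma(h^nv) \ = \ \omega(h^nv,h^nv^-) \ = \ h^n\omega(v,v^-),
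 \]
 and \eqref{eq:fixed_line} gives $\sigma(v)\sim_d\omega(v,v^-)$. In the same way, the path from $h^{-n}v$ to $v_0$ begins with the edge to $h^{-n}v^+$ for large $n$, which gives $\sigma(v)\sim_d\omega(v,v^+)$. Therefore $\omega(v,v^-)\sim_d\omega(v,v^+)$, in contradiction to \eqref{eq:gates}.
\end{proof}

With this lemma, all parts of Proposition \ref{prop:tree} are established. \qed

\subsection{From free actions to regular actions}

\begin{prop}\label{prop:regular}
 Let $G$ act freely on a non-trivial net $N$, and let $\kappa$ be an infinite cardinal with $|N|,|G|\leq\kappa$. Then there are a net $N^*$ that contains $N$ as a subnet, a group $\Gamma$ that contains $G$, and a regular action of $\Gamma$ on $N^*$ that extends the given action, such that $|N^*|\leq\kappa$ and $N^*$ satisfies every closure condition that holds in $N$.
\end{prop}

\begin{proof}
 Call a pair $(N_1,G_1)$ an \emph{enlargement} of $(N,G)$ if $N$ is a subnet of $N_1$, $G$ is a subgroup of $G_1$, the action extends to a given free action of $G_1$ on $N_1$, both $N_1$ and $G_1$ have cardinality at most $\kappa$, and $N_1$ satisfies all closure conditions of $N$. An enlargement of an enlargement is an enlargement. So is the union of a chain of at most $\kappa$ successive enlargements: a relation $gx\sim_dx$ would hold in some member of the chain, and closure conditions are preserved by Lemma \ref{lemma:permanence}.

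 Fix a point $o\in N$. We claim that for every $d$-line $\ell$ of $N$, there is an enlargement in which $\ell$ belongs to the orbit of $\ell_d(o)$. We may assume that this is not yet the case in $(N,G)$. Choose a point $x\in\ell$ and a point $o'\neq o$ on $\ell_d(o)$. Let $G$ act on $N\times N$ through the first factor, and identify $N$ with $N\times\{o\}$. This is an enlargement. The points
 \[
  p \ = \ (o,o) \qquad\text{and}\qquad q \ = \ (x,o')
 \]
 are independent. Indeed, $gp\sim_dq$ is excluded by the first coordinate, since $\ell\neq g\ell_d(o)$. For $e\neq d$, the relation $gp\sim_eq$ is excluded by the second coordinate. By Proposition \ref{prop:tree} and Lemma \ref{lemma:permanence}, there is a further enlargement with an element $t$ such that $tp=q$. As $q\sim_d(x,o)$, this element maps $\ell_d(o)$ to $\ell$, which proves the claim.

 The net $N$ has at most $\kappa$ lines. We well-order them and apply the claim to one after the other, each time within the enlargement obtained so far, and we take unions at limit steps. This yields an enlargement $(N_1,G_1)$ in which every line of $N$ lies in the orbit of a line through $o$. We repeat the process with the lines of $N_1$ to obtain $(N_2,G_2)$, and so on. The union $(N^*,\Gamma)$ of this sequence is an enlargement, and $\Gamma$ is transitive on the $d$-lines of $N^*$ for every $d$.
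\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Affine planes}
\label{section:planes}

\subsection{The embedding theorem}

We say that an extension $N'$ of $N$ is \emph{admissible} if the following holds for every triple of directions of $N$: each closure condition that is valid in the corresponding web of $N$ and in the webs of all abelian groups is also valid in the corresponding web of $N'$. In particular, admissible extensions preserve the Reidemeister condition. An admissible extension of an admissible extension is admissible. By Lemma \ref{lemma:permanence}, the union of a chain of successive admissible extensions is an admissible extension of each member.

\begin{thm}\label{thm:embedding}
 Let $N$ be a non-trivial net, $G$ a group and $\kappa=\max(|N|,|G|,\aleph_0)$. Then there is an affine plane $A$ with $\kappa$ points that has the following properties.
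 \begin{enumerate}
  \item\label{emb1} The plane $A$ is an admissible extension of $N$.
  \item\label{emb2} Every web of $A$ that involves a direction not belonging to $N$ is the web of a group that contains a copy of $G$.
  \item\label{emb3} The identity is the only translation of $A$.
 \end{enumerate}
\end{thm}

We first draw the consequences that were announced in the introduction. The proof of the theorem follows in Sections \ref{section:joining} and \ref{section:proof}.

\begin{cor}\label{cor:main}
 For every group $G$, there is an affine plane with $\max(|G|,\aleph_0)$ points such that every additive loop is a group that contains a copy of $G$, the identity is the only translation, and the little scissors theorem fails. In particular, there is a countable affine plane that satisfies the Reidemeister condition, but not the little theorem of Desargues.
\end{cor}

\begin{proof}
 We may assume that $G\neq1$. Theorem \ref{thm:embedding}, applied to $W(G)$ and $G$, yields a plane $A_0$. By Theorem \ref{thm:classical} \eqref{classical1}, every web of $A_0$ is the web of a group that contains $G$. This plane has all the desired properties, except possibly for the failure of the scissors theorem.

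 To achieve the latter, we identify four directions of $A_0$ with the set $D$ of directions of the net $E$ from Example \ref{ex:scissors}, and we apply Theorem \ref{thm:embedding} to $E\times A_0|_D$ and $G$. Each web of the resulting plane $A$ with directions in $D$ satisfies the Reidemeister condition and contains a web of $A_0$ as a subnet. It is therefore the web of a group that contains $G$. The other webs are covered by part \eqref{emb2}. Since $A$ extends $E$, the little scissors theorem fails in $A$.
\end{proof}

\begin{cor}\label{cor:conservative}
 Let $\cC$ be a set of closure conditions for webs that hold in the web of every group. Then every net whose webs satisfy $\cC$ extends to an affine plane whose webs satisfy $\cC$.

 Consequently, a closure condition in $k\geq3$ directions holds for every choice of $k$ distinct directions in every affine plane whose webs satisfy $\cC$ if and only if it holds in every net with $k$ directions whose webs satisfy $\cC$.
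\end{cor}

\begin{proof}
 For a non-trivial net, the first statement follows from parts \eqref{emb1} and \eqref{emb2} of Theorem \ref{thm:embedding}. A net with one point is a subnet of the non-trivial net that Lemma \ref{lemma:group_ring_net} provides for $G=\Z$. The second statement follows since a configuration that violates a closure condition in a net also violates it in every extension.
\end{proof}

\begin{cor}\label{cor:hierarchy}
 None of the implications
 \[
  \text{Thomsen} \quad\Longrightarrow\quad \text{Reidemeister} \quad\Longrightarrow\quad \text{Moufang} \quad\Longrightarrow\quad \text{hexagon}
 \]
 between conditions on the webs of an affine plane can be reversed.
\end{cor}

\begin{proof}
 Apply Corollary \ref{cor:conservative} to the web of a non-abelian group, to the web of the Moufang loop formed by the sixteen signed basis elements of the octonions, and to the web of a Bol loop of order $8$ that is not a Moufang loop (see \cite{Burn78}). In these three cases, take for $\cC$ the Reidemeister, the Moufang and the hexagon condition, respectively. The claim follows from Theorem \ref{thm:classical}.
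\end{proof}

\subsection{Joining two points}
\label{section:joining}

\begin{lemma}\label{lemma:joining}
 Let $N$ be a net with directions $D$, let $p,q\in N$ be two points that are not collinear, and let $G$ be a group. Let $\kappa$ be an infinite cardinal with $|N|,|G|\leq\kappa$. Then $N$ has an admissible extension $N^+$ with directions $D\cup\{\nu\}$ and at most $\kappa$ points such that the following holds.
 \begin{enumerate}
  \item\label{join1} We have $p\sim_\nu q$.
  \item\label{join2} Every web of $N^+$ that involves $\nu$ is the web of an infinite group that contains $G$.
  \item\label{join3} Let $A$ be an affine plane that extends $N^+$, and let $\tau$ be a translation of $A$ with a direction in $D$. If $a$ and $\tau(a)$ both lie in $N$, then $\tau(a)=a$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $M$ be the net from Lemma \ref{lemma:group_ring_net} for $G$ and $D$. We consider $N$ as a subnet of $N\times M$, which is an admissible extension by Lemma \ref{lemma:permanence}. The action of $G$ on $N\times M$ through the second factor is free. The points $p$ and $q$ are independent since their first coordinates are fixed by $G$ and are not collinear. Proposition \ref{prop:tree}, followed by Proposition \ref{prop:regular}, yields subnets
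 \[
  N \ \subset \ N\times M \ \subset \ N' \ \subset \ N^*
 \]
 and a regular action on $N^*$ of a group $\Gamma$ that contains $G\ast\gen t$, where $tp=q$. The net $N^*$ has at most $\kappa$ points and satisfies all closure conditions of $N\times M$. Let $N^+$ be the net that results from adding the orbits of $\Gamma$ as the lines of a new direction $\nu$. It is an admissible extension of $N$, and it satisfies \eqref{join1} and \eqref{join2} by Lemma \ref{lemma:orbits}.

 We turn to \eqref{join3}. Let $d\in D$ be a direction of $\tau$ and put $b=\tau(a)$. Choose two further directions $e,f\in D$, and consider the ternary operation
 \[
  m(x,y,z) \ = \ z\ast_{df}\bigl((z\ast_{fe}x)\ast_{de}y\bigr).
 \]
 It satisfies $m(x,x,z)=z$ in every net. We claim that
 \begin{equation}\label{eq:translation}
  \tau(z) \ = \ m(a,b,z) \qquad\text{for all }z\in A.
 \end{equation}
 Indeed, let $z'=z\ast_{fe}a$. From $z'\sim_d\tau(z')\sim_eb$, we get $\tau(z')=z'\ast_{de}b$. From $z\sim_d\tau(z)\sim_f\tau(z')$, we get $\tau(z)=z\ast_{df}\tau(z')$. This proves \eqref{eq:translation}. In particular, $\tau$ maps $N^+$ into itself.

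 Next, $\tau$ commutes with $t$ on $N^+$. For $z\in N^+$, we have $tz\sim_\nu z$ and $\tau(z)\sim_dz$, and therefore
 \[
  \tau(tz) \ \sim_\nu \ \tau(z) \ \sim_\nu \ t\tau(z) \qquad\text{and}\qquad \tau(tz) \ \sim_d \ tz \ \sim_d \ t\tau(z).
 \]
 Thus $\tau(tz)=t\tau(z)$. For $z=a$, this reads $m(a,b,ta)=tb$, which is an equation between points of $N'$. We apply the morphism $\rho:N'\to N\times M$ from Proposition \ref{prop:tree} \eqref{tree3} and obtain
 \[
  b \ = \ \rho(tb) \ = \ m\bigl(\rho(a),\rho(b),\rho(ta)\bigr) \ = \ m(p,p,a) \ = \ a. \qedhere
 \]
\end{proof}

\subsection{Proof of the embedding theorem}
\label{section:proof}

We construct a sequence $N=N_0,N_1,N_2,\dotsc$ of successive admissible extensions, each with at most $\kappa$ points.

Given $N_i$, we first pass to its admissible extension $N_i\times N_i$. This net contains two points that are not collinear: if $y\neq x$ lies on $\ell_d(x)$ and $z\neq x$ lies on $\ell_e(x)$ with $d\neq e$, then $(x,x)$ and $(y,z)$ are such points. We well-order the pairs of points of $N_i\times N_i$ and run through them. If the current pair is not collinear in the net obtained so far, we replace this net by the extension from Lemma \ref{lemma:joining}. At limit steps, we take unions. There are at most $\kappa$ steps, so all nets that occur have at most $\kappa$ points. Let $N_{i+1}$ be the union of all of them. Any two points of $N_i$ are collinear in $N_{i+1}$, and Lemma \ref{lemma:joining} is applied at least once between $N_i$ and $N_{i+1}$.

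Let $A$ be the union of the nets $N_i$. It is a non-trivial net in which any two points are collinear, and thus an affine plane. It has at most $\kappa$ points, and it is an admissible extension of every net that occurs in the construction. This includes part \eqref{emb1} of the theorem.

Consider a web of $A$ that involves a direction not belonging to $N$. Since the new directions are added one at a time, one of its three directions is added last. At that step, the web is the web of an infinite group $\Gamma$ that contains $G$, by Lemma \ref{lemma:joining} \eqref{join2}. By admissibility, the corresponding web of $A$ satisfies the Reidemeister condition. It contains $W(\Gamma)$ as a subnet, so it is the web of a group that contains $\Gamma$, by Theorem \ref{thm:classical} \eqref{classical1}. This proves part \eqref{emb2}. It also shows that $A$ is infinite and that $|A|\geq|G|$. Hence $A$ has precisely $\kappa$ points.

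Finally, let $\tau$ be a translation of $A$ with direction $d$, and let $a\in A$. Choose $i$ such that $d$ is a direction of $N_i$ and such that $a$ and $\tau(a)$ lie in $N_i$. The first application of Lemma \ref{lemma:joining} after $N_i$ shows, by part \eqref{join3} of that lemma, that $\tau(a)=a$. Since $a$ was arbitrary, $\tau$ is the identity. This proves part \eqref{emb3} and finishes the proof of Theorem \ref{thm:embedding}. \qed

\end{document}
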